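\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\operatorname{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\rem}[1]{\medskip\noindent{\it Remark $#1$.}}

\begin{document}

\title{A short proof of Ciucu's dimer formula for fabric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciucu showed that the perfect matchings of a fabric graph --- a stack of bipartite strands, in the plane or around a cylinder --- are enumerated by a determinant involving the product of the bi-adjacency matrices of the strands. His proof sums products of minors by the Cauchy-Binet theorem. In this paper we give a proof that uses no identity for minors and computes the sign of no permutation. Both sides of the formula are affine in the edge weights at each white vertex, so it is enough to check it when each white vertex has at most one edge in its strand. Both sides then equal the same power of $2$.

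We also give short derivations of Ciucu's product formulas for honeycomb and square cylinders. The case of odd girth, which originally required a new factorization theorem and the Temperley-Fisher-Kasteleyn formula, is obtained from the same determinant.
\end{abstract}

\maketitle

\section{Introduction}

The dimer coverings of a rectangular grid were enumerated in 1961 by Kasteleyn \cite{Kast} and by Temperley and Fisher \cite{TF}, by means of Pfaffians. McCoy and Wu \cite{MW} treated the grid on a cylinder in the same way. In 2021 Ciucu \cite{C} proposed a different solution. It rests on one general result, \cite[Theorem 2.1]{C}, which expresses the weighted count of perfect matchings of a fabric graph in terms of the product $A_1\cdots A_m$ of the bi-adjacency matrices of its strands.

The proof in \cite{C} writes this count as an $m$-fold sum of products of permanents, converts the permanents into minors, collapses the sum by repeated use of the Cauchy-Binet theorem, and assembles the resulting principal minors into a characteristic polynomial. One can replace the middle steps by the Lindstr\"om-Gessel-Viennot theorem \cite{L,GV}; see \cite{P} for a recent use of that theorem for dimers on a cylinder.

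Another route goes through a large determinant, indexed by the vertices of the whole graph. One determines the sign of each of its terms, and then reduces it to the small determinant by block elimination. Galashin and Pylyavskyy \cite{GP} do this for directed networks on a cylinder, and their argument applies to a fabric graph once its vertical edges are contracted. Izosimov \cite{I} obtains a related identity on the torus from the Kasteleyn matrix.

The proof presented here needs no minors, no path switching, no auxiliary matrix and no sign rule. The only determinant it evaluates is one whose expansion has a single non-zero term. Its two ingredients are known in other settings. Reducing by linearity to the case of at most one edge per vertex is a familiar way of proving the matrix-tree theorem (see \cite[Ch.~36]{vLW}), and the fact that in the absence of crossings a directed cycle goes around the cylinder just once is used in \cite{GP}. What we observe is that these two suffice, because the small determinant is itself affine in each row of each factor $A_i$.

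Section 2 contains the statement of Ciucu's theorem (Theorem \ref{tba}) and the complete proof. The later sections are not needed for it. They show that the product formulas of \cite{C} can be reached quickly as well. Section 3 deals with honeycomb cylinders, and Section 4 with square cylinders of even girth. In Section 5 we handle odd girth by passing to a double cover. We end with some comments in Section 6.

\section{The new proof}

By a {\it strand} we mean a weighted bipartite graph with its white vertices on a horizontal line, its black vertices on a parallel line above it, and its edges drawn as segments that do not cross. Thus, numbering the vertices of each color from left to right, if white vertices $u<u'$ are adjacent to black vertices $v$ and $v'$, respectively, then $v\leq v'$. The strands of \cite{C}, which are paths with pendant edges drawn in this manner, are of this kind. The $(u,v)$-entry of the {\it bi-adjacency matrix} of a strand is the weight of the edge from the white vertex $u$ to the black vertex $v$, or $0$ if there is no such edge.

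Let $S_1,\dotsc,S_m$ be strands, with bi-adjacency matrices $A_1,\dotsc,A_m$. Suppose $S_i$ has $l_{i-1}$ white and $l_i$ black vertices, where $l_0=l_m$. For all $i$ and $j$, join the $j$th black vertex of $S_i$ to the $j$th white vertex of $S_{i+1}$ by a {\it vertical edge} of weight $x_i$, where $S_{m+1}=S_1$. The result is a {\it cylindrical fabric graph}\footnote{ If $m=1$, a vertical edge may be parallel to an edge of the strand; both are kept.}. Each of its vertices lies on exactly one vertical edge. Deleting the vertical edges from $S_m$ to $S_1$ and giving the other vertical edges weight $1$ produces a {\it balanced rectangular fabric graph}.

We write $\M(G)$, or $\M(G;x_1,\dotsc,x_m)$, for the sum over the perfect matchings of $G$ of the products of their edge weights. All weights may be regarded as indeterminates, and $I$ denotes an identity matrix.

\begin{theo}[{Ciucu \cite[Theorem 2.1]{C}}]
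\label{tba}
{\rm (a).} A balanced rectangular fabric graph $G$ satisfies
\begin{equation}
\M(G)=\det(A_1\cdots A_m).
\label{eba}
\end{equation}

\noindent
{\rm (b).} A cylindrical fabric graph $G$ satisfies
\begin{equation}
\M(G;x_1,\dotsc,x_m)=x_1^{l_1-l_m}\cdots x_{m-1}^{l_{m-1}-l_m}
\det(x_1\cdots x_m I+A_1\cdots A_m).
\label{ebb}
\end{equation}
\end{theo}

Call a function of a vector {\it affine} if it is a constant plus a linear form. Such a function is determined by its values at the zero vector and at the unit coordinate vectors. We need one standard fact.

\begin{lem}
\label{tbb}
For a square matrix $C$ and a column vector $p$, $\det(C+pq)$ is an affine function of the row vector $q$.
\end{lem}

\begin{proof}
Expand by linearity in the rows. The terms in which two rows are multiples of $q$ vanish, and the others are constant or linear in $q$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{tba}$]
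Part (a) is the case $x_1=\cdots=x_{m-1}=1$, $x_m=0$ of part (b). Dividing the weights of all edges at the black vertices of $S_i$ by $x_i$ replaces $x_i$ by $1$ and $A_i$ by $A_i/x_i$, and divides both sides of \eqref{ebb} by $x_i^{l_i}$. So it suffices to show that, when the vertical edges have weight $1$,
\begin{equation}
\M(G)=\det(I+A_1\cdots A_m).
\label{ebc}
\end{equation}

Let $u$ be a white vertex of $S_i$, and $r$ its row in $A_i$. The left hand side of \eqref{ebc} is affine in $r$, since a perfect matching has just one edge at $u$. So is the right hand side, by Lemma \ref{tbb}: take for $p$ the $u$th column of $A_1\cdots A_{i-1}$, and $q=rA_{i+1}\cdots A_m$. Hence we may assume that $r$ is zero, or is the unit vector of a neighbor of $u$ in $S_i$. Doing this for each $u$ in turn, and erasing edges of weight $0$, we are left with the case when {\it every white vertex has at most one edge in its strand, of weight $1$.}

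If $u$ has such an edge, follow it and then the vertical edge at its other end, and call the white vertex reached $f(u)$. Let $c$ be the number of cycles of the partial map $f$. A perfect matching is specified by the set $U$ of white vertices that use their strand edge, and $U$ gives a perfect matching precisely when $f$ permutes $U$, that is, when $U$ is a union of cycles of $f$. Thus $\M(G)=2^c$.

Let $g$ be the restriction of $f^m$ to the white vertices of $S_1$. The $(u,v)$-entry of $A_1\cdots A_m$ is $1$ if $g(u)=v$, and $0$ otherwise. As the edges of a strand do not cross, $g$ is weakly increasing, so its only cycles are fixed points. There are $c$ of them, because each cycle of $f$ meets $S_1$ in one cycle of $g$. If a permutation gives a non-zero term of $\det(I+A_1\cdots A_m)$, any non-trivial cycle of it is a cycle of $g$; so it is the identity. The determinant is therefore the product of its diagonal entries, which is $2^c$.
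\end{proof}

\rem{1} The proof shows exactly when crossings can be allowed. Direct the strand edges from white to black and the vertical edges from black to white. Only the last paragraph used the absence of crossings. Without this assumption, a cycle of $g$ of length $k$ contributes the factor $2$ to $\M(G)$ and the factor $1+(-1)^{k-1}$ to the determinant. So for arbitrary bipartite graphs $S_i$, equation \eqref{ebb} holds for all weights if and only if every simple directed cycle goes around the cylinder an odd number of times.

\section{Honeycomb cylinders}

From now on $T$ is the adjacency matrix of the path on $n$ vertices, and
\begin{equation}
c_k=\cos\frac{k\pi}{n+1},\qquad k=1,\dotsc,n.
\end{equation}
The eigenvalues of $T$ are the numbers $2c_k$, with eigenvectors $\bigl(\sin\frac{jk\pi}{n+1}\bigr)_{j=1}^n$. No other spectrum will have to be computed.

Let $B$ be the $\lfloor n/2\rfloor\times\lceil n/2\rceil$ matrix whose $(u,v)$-entry is $1$ if $v\in\{u,u+1\}$, and $0$ otherwise. It is the bi-adjacency matrix of the path on $n$ vertices. For even $m$, the {\it honeycomb cylinder} $H_{m,n}$ is the cylindrical fabric graph with $A_i=B$ for odd $i$ and $A_i=B^T$ for even $i$.

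\begin{theo}[{\cite[Theorem 3.1]{C}}]
\label{tca}
If $m$ is even, then
\begin{equation}
\M(H_{m,n};x_1,\dotsc,x_m)=(x_1x_3\cdots x_{m-1})^{\lceil n/2\rceil-\lfloor n/2\rfloor}
\prod_{k=1}^{\lfloor n/2\rfloor}\bigl[x_1\cdots x_m+(2c_k)^m\bigr].
\end{equation}
\end{theo}

\begin{proof}
Listing the vertices of the path by color turns $T^2$ into $BB^T\oplus B^TB$, and the two summands have the same non-zero eigenvalues. The non-zero eigenvalues of $T^2$ are $4c_k^2$, $k=1,\dotsc,\lfloor n/2\rfloor$, each taken twice. Taken once, they are therefore all the eigenvalues of $BB^T$. Now apply \eqref{ebb}, with $A_1\cdots A_m=(BB^T)^{m/2}$.
\end{proof}

\section{Square cylinders of even girth}

For $m,n\geq1$, the {\it square cylinder} $C_{m,n}$ of {\it girth} $m$ has vertices $(i,j)$, with $i\in\Z/m\Z$ and $1\leq j\leq n$. It has {\it row edges} from $(i,j)$ to $(i,j+1)$ and {\it column edges} from $(i,j)$ to $(i+1,j)$; the latter are doubled if $m=2$, and are loops if $m=1$. For even $m$, color $(i,j)$ white if $i+j$ is even, and black otherwise. Set
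\begin{equation}
\al_k=c_k+\sqrt{1+c_k^2},\qquad \be_k=c_k-\sqrt{1+c_k^2}.
\end{equation}

\begin{theo}[{\cite[Theorem 5.1]{C}}]
\label{tda}
If $m$ is even, then
\begin{equation}
\M(C_{m,n})^2=\prod_{k=1}^n(1+\al_k^m)(1+\be_k^m).
\end{equation}
\end{theo}

Let $N$ be the $n\times n$ matrix whose $(j,j')$-entry is $1$ if $j$ is odd and $|j-j'|=1$, and $0$ otherwise. Put $P=(I+N)(I+N^T)$. In \cite[Lemma 5.2]{C} the eigenvalues of $P$ are found by solving a system of recurrences. The following lemma makes this unnecessary.

\begin{lem}
\label{tdb}
For $r\geq1$ and $\ve=\pm1$ we have
\begin{equation}
\det(\ve I+P^r)^2=\prod_{k=1}^n\bigl|(\ve+\al_k^{2r})(\ve+\be_k^{2r})\bigr|.
\end{equation}
\end{lem}

\begin{proof}
Clearly $N^2=0$ and $N+N^T=T$. Hence $\det P=1$, $P^{-1}=(I-N^T)(I-N)$, and
\begin{equation}
P+P^{-1}=2I+NN^T+N^TN=2I+T^2.
\end{equation}
So the eigenvalues $\la_k$ of $P$ can be numbered so that $\la_k+\la_k^{-1}=2+4c_k^2=\al_k^2+\be_k^2$. As $\al_k\be_k=-1$, this says that $\{\la_k,\la_k^{-1}\}=\{\al_k^2,\be_k^2\}$. Since $\det P=1$, the matrices $\ve I+P^r$ and $\ve I+P^{-r}=\ve P^{-r}(\ve I+P^r)$ have the same determinant up to sign. Multiplying these two determinants gives the claim.
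\end{proof}

\begin{proof}[Proof of Theorem $\ref{tda}$]
We use the same fabric graph as \cite{C}. For $i+j$ even, subdivide the column edge from $(i,j)$ to $(i+1,j)$ into three edges, and extend the coloring to the resulting bipartite graph $G_{m,n}$. Its perfect matchings correspond to those of $C_{m,n}$: the middle third of a subdivided edge is used exactly when the original edge is not.

Each vertex $(i,j)$ is adjacent to exactly one new vertex. Take these two to be the $j$th white and the $j$th black vertex of $S_i$, so that $S_i$ is row $i$ with a pendant edge at every vertex. The bi-adjacency matrix of $S_i$ is $I+N$ for odd $i$ and $I+N^T$ for even $i$. There are no crossings, as these matrices are tridiagonal and their $(j,j+1)$- and $(j+1,j)$-entries are never both non-zero. The remaining edges are the middle thirds and the undivided column edges, and they join the $j$th black vertex of $S_i$ to the $j$th white vertex of $S_{i+1}$. Thus $G_{m,n}$ is a cylindrical fabric graph, and \eqref{ebb} gives
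\begin{equation}
\M(G_{m,n};1,\dotsc,1,x)=\det(xI+P^{m/2}).
\label{edc}
\end{equation}
Set $x=1$ and apply Lemma \ref{tdb}.
\end{proof}

\section{Square cylinders of odd girth}

For odd $m$ the graph $C_{m,n}$ is not bipartite. It is treated in \cite[Sections 6 and 7]{C} by extending the factorization theorem for symmetric graphs, and combining the extension with the formula of \cite{Kast,TF} and an identity for Chebyshev polynomials. We show that it is enough to set $x=-1$ in \eqref{edc}.

\begin{theo}[{\cite[Theorem 7.1]{C}}]
\label{tea}
For all $m,n\geq1$,
\begin{equation}
\M(C_{m,n})^2=\Bigl|\prod_{k=1}^n(1+\al_k^m)(1+\be_k^m)\Bigr|.
\label{eea}
\end{equation}
\end{theo}

Replacing $k$ by $n+1-k$ changes $c_k$ into $-c_k$, and $(\al_k,\be_k)$ into $(-\be_k,-\al_k)$. The two products under the fourth root in \cite[Theorem 7.1]{C} are therefore equal, and \eqref{eea} is the formula stated there.

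The next lemma uses two known ideas: comparing the matchings of a rotationally symmetric graph with those of its quotient, as in Jockusch \cite{J}, and weighting the cycles of a double dimer configuration according to how they wind, as in Kenyon \cite{Ken}.

\begin{lem}
\label{teb}
If $m$ is odd and $n$ is even, then $\M(C_{m,n})^2=|\det(P^m-I)|$.
\end{lem}

\begin{proof}
Let $\mu$ be a perfect matching of $C_{2m,n}$, with its edges directed from white to black. Among its column edges between rows $i$ and $i+1$, let $\varphi_i$ be the number directed upward minus the number directed downward. A row has equally many white and black vertices, so as many edges of $\mu$ enter it as leave it. Hence $\varphi_i=\varphi(\mu)$ does not depend on $i$.

Exactly $n/2$ of the column edges between rows $2m$ and $1$ are subdivided in $G_{2m,n}$, and for these the roles of used and unused are exchanged. So in the matching of $G_{2m,n}$ corresponding to $\mu$, the number of edges of weight $x$ has the parity of $n/2+\varphi(\mu)$. By \eqref{edc},
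\begin{equation}
\det(P^m-I)=(-1)^{n/2}\sum_\mu(-1)^{\varphi(\mu)}.
\label{eeb}
\end{equation}

Now reduce the row indices modulo $m$. Since $m$ is odd, each vertex of $C_{m,n}$ has one white and one black preimage, and each directed edge has a unique lift starting at a white vertex. The matchings $\mu$ thus correspond bijectively to the coverings of the vertices of $C_{m,n}$ by disjoint directed cycles\footnote{ An edge traversed in both directions is a cycle of length two. For $m=1$, a loop is a cycle of length one, and has two directions.}. The winding numbers $w(\gamma)$ of the cycles $\gamma$ around the cylinder add up to $\varphi_m+\varphi_{2m}=2\varphi(\mu)$, so that
\begin{equation}
(-1)^{\varphi(\mu)}=\prod_\gamma\bigl(\sqrt{-1}\,\bigr)^{w(\gamma)}.
\label{eec}
\end{equation}

A simple closed curve on a cylinder has winding number $0$ or $\pm1$, and the length of $\gamma$ has the parity of $m\,w(\gamma)$. So $w(\gamma)=0$ for even cycles and $w(\gamma)=\pm1$ for odd ones. Reversing an odd cycle therefore changes the sign of \eqref{eec}, and the coverings that contain an odd cycle cancel in \eqref{eeb}. Each of the others contributes $1$ to the sum.

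These remaining coverings are equinumerous with the ordered pairs of perfect matchings of $C_{m,n}$. Indeed, such a pair superimposes to doubled edges and even cycles of length at least four, and each of the latter can be split between the two matchings in two ways, just as it can be directed in two ways.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{tea}$]
For even $m$ this is Theorem \ref{tda}. If $m$ and $n$ are odd, both sides vanish, since the number of vertices is odd and $\be_{(n+1)/2}=-1$. If $m$ is odd and $n$ is even, Lemmas \ref{teb} and \ref{tdb} give
\begin{equation}
\M(C_{m,n})^4=\Bigl|\prod_{k=1}^n(1+\al_k^m)(1+\be_k^m)\Bigr|\cdot
\Bigl|\prod_{k=1}^n(1-\al_k^m)(1-\be_k^m)\Bigr|,
\end{equation}
and the substitution $k\mapsto n+1-k$ shows that the two factors are equal.
\end{proof}

\rem{2} The relation between \eqref{eea} and the classical double products is raised in \cite[Remark 7 and Section 8]{C}. We have $(1+\al_k^m)(1+\be_k^m)=\prod_{\zeta^m=-1}(1-\zeta\al_k)(1-\zeta\be_k)$, and the factor indexed by $\zeta$ equals $-\zeta(2c_k+\zeta-\zeta^{-1})$. Hence, for either parity of $m$,
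\begin{equation}
\M(C_{m,n})^4=\prod_{j=1}^m\prod_{k=1}^n
\left(4\sin^2\frac{(2j-1)\pi}{m}+4\cos^2\frac{k\pi}{n+1}\right).
\end{equation}
For even $m$ this is the formula of McCoy and Wu \cite{MW}. When $m$ and $n$ are both even, its conversion to a single product appears in Lu and Wu \cite{LW}.

\section{Concluding remarks}

We have proved Ciucu's determinant formula for fabric graphs, with arbitrary weights and in both its rectangular and cylindrical forms, by reducing it to graphs in which the perfect matchings are just the subsets of a set of disjoint cycles. Together with the spectrum of a path, it gave the product formulas for honeycomb cylinders and for square cylinders of every girth. Two further results of \cite{C} were not revisited: the enumeration of periodic cliffs, which is deduced there from Theorem \ref{tca} by bijections, and the extended factorization theorem, which is of independent interest but is no longer needed for the cylinder. It would be interesting to know whether the reduction of Section 2 has a Pfaffian analogue that applies directly to non-bipartite graphs.

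\begin{thebibliography}{99}

\bibitem{C} M. Ciucu, A new solution for the two dimensional dimer problem, arXiv:2102.07229 (2021).

\bibitem{GP} P. Galashin and P. Pylyavskyy, Linear recurrences for cylindrical networks, arXiv:1704.05160 (2017).

\bibitem{GV} I. Gessel and G. Viennot, Binomial determinants, paths, and hook length formulae, {\it Adv. Math.} {\bf 58} (1985), 300--321.

\bibitem{I} A. Izosimov, Dimers, networks, and cluster integrable systems, arXiv:2108.04975 (2021).

\bibitem{J} W. Jockusch, Perfect matchings and perfect squares, {\it J. Combin. Theory Ser. A} {\bf 67} (1994), 100--115.

\bibitem{Kast} P. W. Kasteleyn, The statistics of dimers on a lattice I. The number of dimer arrangements on a quadratic lattice, {\it Physica} {\bf 27} (1961), 1209--1225.

\bibitem{Ken} R. Kenyon, Conformal invariance of loops in the double-dimer model, arXiv:1105.4158 (2011).

\bibitem{L} B. Lindstr\"om, On the vector representations of induced matroids, {\it Bull. London Math. Soc.} {\bf 5} (1973), 85--90.

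\bibitem{vLW} J. H. van Lint and R. M. Wilson, {\it A course in combinatorics}, 2nd ed., Cambridge University Press, 2001.

\bibitem{LW} W. T. Lu and F. Y. Wu, Dimer statistics on the M\"obius strip and the Klein bottle, {\it Phys. Lett. A} {\bf 259} (1999), 108--114.

\bibitem{MW} B. M. McCoy and T. T. Wu, {\it The two-dimensional Ising model}, Harvard University Press, 1973.

\bibitem{P} P. Pylyavskyy, Cylindrical dimers and monomial immanants, arXiv:2611.29860 (2026).

\bibitem{TF} H. N. V. Temperley and M. E. Fisher, Dimer problem in statistical mechanics --- an exact result, {\it Phil. Mag.} {\bf 6} (1961), 1061--1063.

\end{thebibliography}

\end{document}
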